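\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
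\DeclareMathOperator{\im}{Im}

\title[The sharp range of exponents in higher order Schauder estimates]{The sharp range of exponents in higher order Schauder estimates for degenerate or singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audrito, Fioravanti and Vita proved $C^{k+2,\alpha}_p$ estimates for the conormal problem for parabolic equations with weight $y^a$, $a>-1$. We show that the integrability of the weight is not needed. With the conormal condition read as a finite part, and under the same assumptions on the data, the estimates hold if and only if $a>-1-k-\alpha$ and $a\neq-2,-4,\dots$. The constants are locally uniform in $a$; in particular they stay bounded as $a$ crosses $-1$. In the same range the Cauchy problem is well posed, and its solution is the analytic continuation in $a$ of the variational one. As a consequence, we obtain regularity for data in Besov spaces, including borderline cases of integer order.
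\end{abstract}

\maketitle

\section{Introduction}

We determine the real exponents $a$ for which higher order Schauder estimates hold, up to the characteristic hyperplane $\Sigma=\{y=0\}$, for the conormal problem attached to
\begin{equation}\label{eq}
y^a\partial_tu-\dv(y^aA\nabla u)=y^af+\dv(y^aF)\qquad\text{in }Q_1^+.
\end{equation}
We use the notation of \cite{AFV2}. Points are written $(z,t)=(x,y,t)$ with $x\in\R^N$, $N\ge1$, and $\nabla$, $\dv$ act on $z$. We put $I_r=(-r^2,r^2)$, $Q_r=B_r\times I_r$, $Q_r^+=Q_r\cap\{y>0\}$, $\partial^0Q_r^+=Q_r\cap\Sigma$, $e=e_{N+1}$ and $\N=\{0,1,\dots\}$. The matrix $A$ is always real and symmetric, with
\begin{equation}\label{ell}
\lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }\xi\in\R^{N+1},\qquad 0<\lambda\le\Lambda.
\end{equation}

Let $\psi:=(A\nabla u+F)\cdot e$ be the \emph{flux} of $u$. For $a>-1$ the conormal condition $y^a\psi\to0$ is part of the weak formulation. For $a\le-1$ the weight is not integrable, and the condition has to be read differently. For instance, if $A=I$, $F=0$, $f=1$ and $a<-1$, the solutions depending only on $y$ have flux $-y/(1+a)+cy^{-a}$, so $y^a\psi$ diverges for every $c$. We therefore discard the integer powers of $y$, and require that
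\begin{equation}\label{bc}
\lim_{y\to0^+}y^a\Big(\psi(x,y,t)-\sum_{1\le j\le -a}\psi_j(x,t)\,y^j\Big)=0\qquad\text{on }\partial^0Q_1^+
\end{equation}
for some locally bounded functions $\psi_j$. These functions are not prescribed, and no smoothness is asked of them. If $a>-1$ the sum is empty and \eqref{bc} is the usual conormal condition. Solutions are defined precisely in Definition \ref{def}.

\medskip

For $a>-1$ the problem is well understood. The elliptic Schauder theory is due to Sire, Terracini and Vita \cite{STV} and to Terracini, Tortone and Vita \cite{TTV}. In the parabolic case, Audrito, Fioravanti and Vita proved $C^{1,\alpha}_p$ estimates in \cite{AFV1} and $C^{k+2,\alpha}_p$ estimates in \cite{AFV2}. Dong and Jeon \cite{DJ1} extended these to systems whose coefficients have top order derivatives of partially Dini mean oscillation; see \cite{DJV} for the elliptic case. All these results assume $a>-1$, with constants depending on $a$. For estimates in Sobolev spaces we refer to \cite{DP,MNS,FP}.

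Exponents $a\le-1$ are allowed in the Schauder theory of \cite{DJ2}, which concerns the Dirichlet problem and the regularity of $y^au$. For the Neumann problem, the closest result we know is due to De Silva and Savin \cite[Section 3]{DSS}, in their study of the Alt--Phillips functional with negative powers. For the model equation $\Delta u+\frac ay\partial_yu=0$ they prove a $C^{1,\alpha}$ estimate which is uniform as $a\downarrow-1$, and they identify the limiting boundary condition $\Delta_xu=0$. They also point out that their Neumann condition cannot be imposed when $a\le-1$.

The idea that more regularity buys a larger range of parameters comes from stationary problems with smooth coefficients. It appears in the theory of degenerate elliptic boundary problems and edge operators \cite{GS,BCM,Maz}, and in the meromorphic continuation of the resolvent on asymptotically hyperbolic manifolds \cite{MM,Vas}. There one also meets a discrete set of exceptional parameters \cite{Gui}. Those works do not cover parabolic equations with the finite smoothness assumed here.

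\subsection*{Main results}
For $k\in\N$ and $\alpha\in(0,1)$ let
\[
\cA_{k,\alpha}:=(-1-k-\alpha,+\infty)\setminus\{-2,-4,-6,\dots\},
\]
and write $a^+=\max\{a,0\}$.

\begin{theorem}\label{main}
Let $k\in\N$, $\alpha\in(0,1)$, $r\in(0,1)$, let $K\subset\cA_{k,\alpha}$ be compact and let $a\in K$. Assume that $A,F\in C^{k+1,\alpha}_p(Q_1^+)$, that \eqref{ell} holds and that $f\in C^{k,\alpha}_p(Q_1^+)$. Then every solution $u$ of \eqref{eq}, \eqref{bc} belongs to $C^{k+2,\alpha}_p(Q_r^+)$, its flux vanishes on $\partial^0Q_r^+$, and
\begin{equation}\label{est}
\|u\|_{C^{k+2,\alpha}_p(Q_r^+)}\le C\Big(\|u\|_{L^2(Q_1^+,y^{a^+})}+\|f\|_{C^{k,\alpha}_p(Q_1^+)}+\|F\|_{C^{k+1,\alpha}_p(Q_1^+)}\Big).
\end{equation}
The constant $C$ depends only on $N,k,\alpha,r,\lambda,\Lambda,K$ and $\|A\|_{C^{k+1,\alpha}_p(Q_1^+)}$.
\end{theorem}

This contains \cite[Theorem 1.1]{AFV2}, and it says more even for $a>-1$: the constant stays bounded as $a\downarrow-1$, and for $a<0$ the norm of $u$ on the right carries no weight. If the data are smooth, then solutions are smooth for every real $a\ne-2,-4,\dots$. The range of exponents cannot be enlarged.

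\begin{theorem}\label{sharp}
Let $k\in\N$, $\alpha,r\in(0,1)$, $A=I$, $F=0$ and $a_0\in\R\setminus\cA_{k,\alpha}$.
\begin{itemize}
\item[(i)] For $a=a_0$ there is no constant $C$ such that \eqref{est} holds for all solutions with $u,f\in C^\infty(\overline{Q_1^+})$. Moreover, the best constant in \eqref{est} tends to $+\infty$ as $a\to a_0$.
\item[(ii)] If $a=a_0=-2j>-1-k-\alpha$ and $f=y^{2j-1}$, then \eqref{eq} has no solution in $C^{k+2,\alpha}_p(Q_r^+)$, whatever boundary condition is imposed.
\end{itemize}
\end{theorem}

The next result shows that \eqref{bc} is the natural extension of the conormal condition. Put $\HH=\R^{N+1}_+\times\R$ and, for $s>2$,
\[
\cO_s:=\{a\in\mathbb C:\ \re a>1-s\}\setminus\{-2,-4,-6,\dots\}.
\]
This set is open and connected, and $\cO_{k+2+\alpha}\cap\R=\cA_{k,\alpha}$.

\begin{theorem}\label{cauchy}
Let $A,F\in C^{k+1,\alpha}_p(\HH)$ and $f\in C^{k,\alpha}_p(\HH)$. Assume \eqref{ell}, and that $f$ and $F$ vanish for $t\le0$. For each $a\in\cO_{k+2+\alpha}$ there is exactly one function $u_a$ which belongs to $C^{k+2,\alpha}_p(\HH\cap\{t<\tau\})$ for all $\tau$, vanishes for $t\le0$, solves \eqref{eq} in $\HH$ and has zero flux on $\Sigma$. The map $a\mapsto u_a$ is holomorphic with values in each of these spaces. For real $a$, $u_a$ is a solution in the sense of Definition \ref{def}.
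\end{theorem}

The arguments of \cite{AFV2,DJ1} start from energy estimates in $L^2(y^a)$. When $a\le-1$ this space does not even contain the constants, and we proceed as follows.
\begin{itemize}
\item[(i)] We prove a priori estimates directly at order $k+2+\alpha$, since by Theorem \ref{sharp} the lower order ones may be false. As in \cite{AFV2}, we use Simon's blow-up method \cite{Sim}.
\item[(ii)] We obtain existence from Agmon's device of an additional variable \cite{Agm} and the method of continuity. The path joining $0$ to $a$ has to avoid $-2,-4,\dots$, so we work with complex exponents.
\item[(iii)] We show that \eqref{bc}, which only concerns the variable $y$, forces $u\in C^\gamma_p$ in all variables for every $\gamma<1-a$.
\item[(iv)] We cross the threshold $1-a$ by a duality argument, which identifies a localization of $u$ with the regular solution given by (ii).
\end{itemize}
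Step (i) rests on the following Liouville theorem. Here $[\,\cdot\,]_s$ is the parabolic H\"older seminorm of order $s$ on $\HH$.

\begin{theorem}\label{liouville}
Let $s>2$ be a non-integer, let $a\in\cO_s$ and let $A$ be a constant matrix satisfying \eqref{ell}. Let $v$ be locally of class $C^s_p$ in $\overline\HH$, with $[v]_s<\infty$. If
\[
y\big(\partial_tv-\dv(A\nabla v)\big)-a\,A\nabla v\cdot e\qquad\text{and}\qquad (A\nabla v\cdot e)|_\Sigma
\]
are polynomials, then $v$ is a polynomial and $[v]_s=0$.
\end{theorem}

Finally, the isomorphisms found in (ii) can be interpolated. This extends the regularity statement to the parabolic Besov spaces $B^s_{\infty,q}$, recalled in Section \ref{s:besov}.

\begin{corollary}\label{besov}
Let $s>2$ be real, $q\in[1,\infty]$ and $a\in\cO_s\cap\R$. Let $A,F\in B^{s-1}_{\infty,q}(\HH)$ and $f\in B^{s-2}_{\infty,q}(\HH)$, with \eqref{ell} in $Q_1^+$. Then every solution $u$ of \eqref{eq}, \eqref{bc} is of class $B^s_{\infty,q}$ near each point of $\partial^0Q_1^+$. In particular, if $s\ge3$ is an integer and $q=1$, the derivatives of $u$ of parabolic order $s$ are continuous up to $\Sigma$.
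\end{corollary}

The last assertion is not contained in \cite{DJ1} even for $a>-1$; see Remark \ref{rem:dmo}. On the other hand, \cite{DJ1} covers systems and top order derivatives which are merely measurable in $y$. We treat neither.

\section{Preliminaries}

This section fixes the function spaces and the notion of solution, and contains three elementary lemmas on division by $y$.

\subsection{Parabolic H\"older spaces}
The order of $D=\partial_z^\nu\partial_t^j$ is $|D|=|\nu|+2j$, and degrees of polynomials are counted in the same way. Let $d((z,t),(z',t'))=(|z-z'|^2+|t-t'|)^{1/2}$ and $Q_R(P)=P+Q_R$. For $\mu=l+\delta$, with $l\in\N$ and $\delta\in(0,1)$, set
\[
[g]_{\mu;E}=\sum_{|D|=l}\ \sup_{P\ne P'}\frac{|Dg(P)-Dg(P')|}{d(P,P')^\delta}
+\sum_{|D|=l-1}\ \sup_{z,\ t\ne t'}\frac{|Dg(z,t)-Dg(z,t')|}{|t-t'|^{(1+\delta)/2}},
\]
where all points range in $E$. The norm $\|g\|_{\mu;E}=\sum_{|D|\le l}\|Dg\|_{L^\infty(E)}+[g]_{\mu;E}$ defines $C^\mu_p(E)=C^{l,\delta}_p(E)$. H\"older exponents are always positive non-integers. We omit $E$ when it is $\HH$ or $\Sigma$, and we write $g\in C^\mu_\loc$ if $g\in C^\mu_p(Q_R^+)$ for all $R<1$. Functions may be complex valued when $a$ is allowed to be complex.

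We use three standard inequalities:
\begin{align}
\|g\|_\nu&\le C\|g\|_\infty^{1-\nu/\mu}\|g\|_\mu^{\nu/\mu} &&(0<\nu<\mu),\label{interp}\\
[gh]_\mu&\le\|g\|_\infty[h]_\mu+C\|g\|_\mu\|h\|_{\mu'} &&(l<\mu'<\mu),\label{prod}\\
\|g-p\|_{\mu;Q_R(P)\cap\HH}&\le C_R[g]_\mu &&(P\in\overline\HH).\label{taylor}
\end{align}
In the last one, $p$ is the Taylor polynomial of $g$ at $P$ of degree $l$. In particular, $[g]_\mu=0$ if and only if $g$ is a polynomial of degree at most $l$. A polynomial with $[g]_\mu<\infty$ has $[g]_\mu=0$.

\subsection{Solutions and known regularity}
\begin{definition}\label{def}
If $a>-1$, a solution of \eqref{eq}, \eqref{bc} is a weak solution in the sense of \cite{AFV2}. That is, $u\in L^2(I_1;H^1(B_1^+,y^a))\cap L^\infty(I_1;L^2(B_1^+,y^a))$ and
\begin{equation}\label{weak}
\int_{Q_1^+}y^a\big(-u\,\partial_t\phi+(A\nabla u+F)\cdot\nabla\phi-f\phi\big)=0
\end{equation}
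for all $\phi\in C_c^\infty(Q_1)$. If $a\le-1$, a solution is a function $u$ in the unweighted space $L^2(I_1;H^1(B_1^+))\cap L^\infty(I_1;L^2(B_1^+))$ such that \eqref{weak} holds for all $\phi\in C_c^\infty(Q_1^+)$, and \eqref{bc} holds locally uniformly on $\partial^0Q_1^+$ for some locally bounded measurable functions $\psi_j$.
\end{definition}

Suppose that $s>2$, $A,F\in C^{s-1}_p$ and $f\in C^{s-2}_p$. By interior Schauder theory, solutions are locally $C^s_p$ in $\{y>0\}$, so \eqref{bc} makes sense pointwise. Conversely, let $u\in C^s_p(Q_1^+)$ solve \eqref{eq} with zero flux on $\Sigma$, and let $a>1-s$. Then $u$ is a solution in the above sense. This follows by integration by parts if $a>-1$, and by Taylor's formula for $\psi\in C^{s-1}_p$ if $a\le-1$.

We need only the qualitative part of the known results.

\begin{theorem}[{\cite[Theorem 1.1]{AFV1}, \cite[Theorem 1.1]{AFV2}}]\label{known}
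Let $a>-1$, assume \eqref{ell}, and let $u$ be a solution.
\begin{itemize}
\item[(i)] If $\mu\in(0,1)$, $A,F\in C^\mu_\loc$ and $f\in L^\infty(Q_R^+)$ for all $R<1$, then $u\in C^{1+\mu}_\loc$ and $\psi=0$ on $\partial^0Q_1^+$.
\item[(ii)] If $s>2$, $A,F\in C^{s-1}_\loc$ and $f\in C^{s-2}_\loc$, then $u\in C^s_\loc$.
\end{itemize}
\end{theorem}

To treat exponents $a\le-1$ we shall use only the classical case $a=0$ of this theorem.

\subsection{Technical results}
For a function $g$ on $\overline\HH$ define
\[
Tg(x,y,t):=\frac{g(x,y,t)-g(x,0,t)}{y}.
\]
Part (i) of the next lemma is well known; see \cite{TTV,AFV2}.

\begin{lemma}\label{l:T}
Let $\mu=l+\delta$ and $g\in C^\mu_p(\HH)$.
\begin{itemize}
\item[(i)] If $\mu>1$, then $\|Tg\|_{\mu-1}\le C\|g\|_\mu$.
\item[(ii)] For every $h>0$, $\|Tg\|_{\mu;\{y>h\}}\le Ch^{-1}\|g\|_\mu$.
\item[(iii)] If $\mu>1$, $h\ge1$ and $Q_R(P)\subset\{y>h\}$, then $[Tg]_{\mu-1;Q_R(P)}\le C_Rh^{\delta-1}[g]_\mu$.
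\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $Tg=\int_0^1(\partial_yg)(x,\theta y,t)\,d\theta$. Let $|D|\le l$, and let $j$ be the number of $y$-derivatives in $D$. Differentiating $yTg=g-g|_\Sigma$ gives $DTg=\phi_D/y$, where
\[
\phi_D=Dg-(Dg)|_\Sigma\quad\text{if }j=0,\qquad
\phi_D=Dg-j\int_0^1\theta^{j-1}(Dg)(x,\theta y,t)\,d\theta\quad\text{if }j\ge1.
\]
Thus $\phi_D$ vanishes on $\Sigma$, and its supremum and its H\"older seminorms are at most twice those of $Dg$. In $\{y>h\}$ this bounds the suprema in (ii). It also bounds the time seminorms of the derivatives of $Tg$ of order $l-1$ by $C[g]_\mu/h$.

If $|D|=l$, then $|\phi_D|\le C[g]_\mu y^\delta$. For two points at distance $d$ with heights $h<y_1\le y_2$ we have $(y_2-y_1)/y_2\le(d/y_1)^\delta$, and so
\[
\Big|\frac{\phi_D(P_1)}{y_1}-\frac{\phi_D(P_2)}{y_2}\Big|
\le C[g]_\mu\Big(\frac{d^\delta}{y_2}+y_1^{\delta-1}\,\frac{y_2-y_1}{y_2}\Big)\le C[g]_\mu\frac{d^\delta}{h}.
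\]
This proves (ii). Moreover, the derivatives of $Tg$ of order $l$ are bounded by $C[g]_\mu h^{\delta-1}$ in $\{y>h\}$. They control the space increments of the derivatives of order $l-1$ and the time increments of those of order $l-2$. Together with the bound on the time seminorms, this gives (iii).
\end{proof}

The threshold $\re a>1-s$ enters through the following lemma.

\begin{lemma}\label{l:ode}
Let $m\ge2$ be an integer, $\alpha\in(0,1)$ and $\re a>1-m-\alpha$. Suppose that $V$ is locally $C^{m,\alpha}$ on $[0,\infty)$ and that $yV''+aV'=g\in C^m([0,\infty))$. Then
\[
V^{(m+1)}(y)=\int_0^1\theta^{a+m-1}g^{(m)}(\theta y)\,d\theta.
\]
In particular, $V$ is a polynomial if $g$ is.
\end{lemma}

\begin{proof}
For $y>0$ the function $W=V^{(m+1)}$ exists and solves $yW'+(a+m)W=g^{(m)}$. Since $\re(a+m)>0$, the integral is a solution which is bounded near $0$, and $W$ differs from it by $cy^{-a-m}$. Fix $\tau>1$ such that $c_\tau:=\int_1^\tau\theta^{-a-m}d\theta\ne0$. Then
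\[
V^{(m)}(\tau y)-V^{(m)}(y)=c\,c_\tau\,y^{1-a-m}+O(y)\qquad\text{as }y\to0^+.
\]
The left side is $O(y^\alpha)$ and $\re(1-a-m)<\alpha$. Hence $c=0$.
\end{proof}

In general, division by $y$ costs one derivative. It costs less for a function having an expansion in $y$, even if the coefficients of the expansion are only bounded.

\begin{lemma}\label{l:div}
Let $\sigma>1$, $0<\mu<\sigma$ and $g\in C^\mu_p(\HH)$. Suppose that $|g-\sum_{1\le j\le\sigma}g_j(x,t)y^j|\le My^\sigma$ in $\HH$, for some $M$ and some bounded functions $g_j$. Then $g/y\in C^\nu_p(\HH)$ whenever
\[
\nu<G(\mu):=\frac{\mu\kappa}{1+\kappa},\qquad\text{where }\kappa:=\mu\Big(1-\frac1\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $w=g/y=Tg$. Fix an integer $n>\sigma$. For $h\in(0,1]$ let $S_hw(x,y,t)=w(x,y+h,t)$ and $w_h=w-(1-S_h)^nw$. Then $w_h$ is a linear combination of $S_hw,\dots,S_{nh}w$, so $\|w_h\|_\mu\le C/h$ by Lemma \ref{l:T}(ii).

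The operator $(1-S_h)^n$ annihilates polynomials in $y$ of degree less than $n$. The hypothesis and Lemma \ref{l:T}(ii) therefore give
\[
|w-w_h|\le C\min\big\{(y+h)^{\sigma-1},\ h^\mu/y\big\}\le Ch^\kappa.
\]
Here we used the first bound for $y\le h^{\mu/\sigma}$, noting that $h\le h^{\mu/\sigma}$, and the second one otherwise. By \eqref{interp},
\[
\|w_{h/2}-w_h\|_\nu\le Ch^{\kappa(1-\nu/\mu)-\nu/\mu},
\]
and the exponent is positive when $\nu<G(\mu)$. Hence $w_{2^{-i}}\to w$ in $C^\nu_p(\HH)$.
\end{proof}

\section{Liouville theorem}

We use the classical fact that $y^{-1}\partial_y$ raises the exponent $a$ by $2$; see Weinstein \cite{Wei}. After enough steps an energy inequality becomes available, also for complex $a$.

\begin{proof}[Proof of Theorem \ref{liouville}]
Choose an orthogonal matrix $O$ with $O^Te=A^{1/2}e/|A^{1/2}e|$. The change of variables $z\mapsto OA^{-1/2}z$ multiplies $y$ by a positive constant and reduces the statement to the case $A=I$. Let $H=\partial_t-\Delta$ and $m=\lfloor s\rfloor$. We call a derivative \emph{tangential} if it involves only $x$ and $t$. Fix $n>m$ such that all tangential derivatives of order at least $n$ annihilate the two polynomials in the statement.

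\smallskip
\emph{Step 1. Regularization.} Let $D$ be tangential with $|D|\ge n$, let $\rho\in C_c^\infty(\R^N\times\R)$, and put $u=(D\rho)*v$, where the convolution is in $(x,t)$. Then
\[
yHu=a\,\partial_yu\quad\text{in }\HH,\qquad\partial_yu=0\quad\text{on }\Sigma.
\]
Convolution with $D\rho$ annihilates the Taylor polynomials of $v$. So, by \eqref{taylor}, $u$ and all its tangential derivatives belong to $C^s_p(\HH)$. Each of them solves
\[
y\,\partial_y^2u+a\,\partial_yu=y(\partial_t-\Delta_x)u.
\]
Suppose that all of them have $l\ge m$ bounded continuous derivatives in $y$. Then they have $l+1$: for $y\le1$ differentiate the formula of Lemma \ref{l:ode}, and for $y\ge1$ differentiate the equation. Hence $u\in C^\infty(\overline\HH)$, and each derivative of $u$ is bounded.

\smallskip
\emph{Step 2. Raising the exponent.} Let $u_0=u$ and $u_{j+1}=T\partial_yu_j$. These functions are smooth with bounded derivatives, by Lemma \ref{l:T}(i). We claim that
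\begin{equation}\label{ladder}
\partial_yu_j=y\,u_{j+1},\qquad Hu_j=(a+2j)\,u_{j+1}\qquad\text{for all }j\in\N.
\end{equation}
For $j=0$ this is Step 1. If \eqref{ladder} holds for $j$, differentiate the second identity in $y$ and use $H(yw)=yHw-2\partial_yw$. This gives
\[
yHu_{j+1}=(a+2j+2)\,\partial_yu_{j+1}.
\]
Since $a+2j+2\ne0$, it follows that $\partial_yu_{j+1}=0$ on $\Sigma$, and \eqref{ladder} holds for $j+1$.

\smallskip
\emph{Step 3. The function $u$ is constant.} Let $j$ be so large that $b:=\re a+2j>1+4|\im a|$. By \eqref{ladder},
\[
y^b\partial_tu_j-\dv(y^b\nabla u_j)=i(\im a)\,y^{b-1}\partial_yu_j.
\]
Let $\eta\in C_c^\infty(Q_{2R})$ be a standard cut-off function equal to $1$ on $Q_R$, and let $Z=\eta u_j$. Multiplying by $\eta^2\overline{u_j}$, integrating over $\HH$ and taking real parts, we get
\[
\int y^b|\nabla Z|^2\le\int y^b\big(|\nabla\eta|^2+|\eta\,\partial_t\eta|\big)|u_j|^2+|\im a|\int y^{b-1}|Z|\,|\partial_yZ|.
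\]
By Hardy's inequality $\int y^{b-2}|Z|^2\le4(b-1)^{-2}\int y^b|\partial_yZ|^2$, the last term is at most half of the left side. Therefore
\[
\int_{Q_R^+}y^{b+2}|u_{j+1}|^2=\int_{Q_R^+}y^b|\partial_yu_j|^2\le\frac C{R^2}\int_{Q_{2R}^+}y^b|u_j|^2.
\]
Since $u_j$ is bounded, $l$ iterations give $\int_{Q_R^+}y^{b+2l}|u_{j+l}|^2\le C_lR^{b+N+3-2l}$. Letting $R\to\infty$, we find that $u_{j+l}=0$ for large $l$.

If $j\ge1$ and $u_{j+1}=0$, then $u_j$ does not depend on $y$. As $yu_j=\partial_yu_{j-1}$ is bounded, $u_j=0$. Descending, we reach $u_1=0$. Thus $u$ is a bounded entire caloric function of $(x,t)$ alone, and so it is constant.

\smallskip
\emph{Step 4. Conclusion.} Since $D$ and $\rho$ were arbitrary, all tangential distributional derivatives of $v$ of order at least $n+2$ vanish. Hence $v$ is a finite sum $\sum c_{\nu,j}(y)x^\nu t^j$, with coefficients locally $C^{m,s-m}$ on $[0,\infty)$. By the equation, $yc_{\nu,j}''+ac_{\nu,j}'$ is a polynomial plus a linear combination of the functions $yc_{\nu',j'}$ with $|\nu'|+2j'=|\nu|+2j+2$. Lemma \ref{l:ode} and descending induction on $|\nu|+2j$ show that every $c_{\nu,j}$ is a polynomial. So $v$ is a polynomial, and $[v]_s<\infty$ implies $[v]_s=0$.
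\end{proof}

\section{A priori estimates and solvability}

In this section $s>2$ is a non-integer, $m=\lfloor s\rfloor$, $s'=(m+s)/2$, and $K\subset\cO_s$ is compact. For a vector field $X$ and a function $u$ we set
\[
\cD_aX:=\dv X+a\,T(X\cdot e),\qquad\cL u:=\partial_tu-\cD_a(A\nabla u),\qquad\cB u:=(A\nabla u\cdot e)|_\Sigma.
\]
By Lemma \ref{l:T}(i), $\cD_a$ is bounded from $C^{s-1}_p(\HH)$ to $C^{s-2}_p(\HH)$. Hence
\[
(\cL,\cB):C^s_p(\HH)\to C^{s-2}_p(\HH)\times C^{s-1}_p(\Sigma)
\]
is bounded, and it depends continuously on $(A,a)\in C^{s-1}_p(\HH)\times\mathbb C$. If $X\cdot e=0$ on $\Sigma$, then $\cD_aX=y^{-a}\dv(y^aX)$. Thus $u\in C^s_p(\HH)$ solves \eqref{eq} in $\HH$ with zero flux on $\Sigma$ if and only if
\begin{equation}\label{system}
\cL u=f+\cD_aF,\qquad\cB u=-(F\cdot e)|_\Sigma.
\end{equation}

\subsection{A priori estimates}
\begin{proposition}\label{p:const}
Let $a\in K$ and let $A$ be a constant matrix satisfying \eqref{ell}. There is $C=C(N,s,\lambda,\Lambda,K)$ such that
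\[
[u]_s\le C\big([\cL u]_{s-2}+[\cB u]_{s-1}\big)\qquad\text{for all }u\in C^s_p(\HH).
\]
\end{proposition}

\begin{proof}
Otherwise there are $a_n\to a\in K$, $A_n\to A$ and $u_n\in C^s_p(\HH)$ such that
\[
[u_n]_s=1,\qquad[\cL_nu_n]_{s-2}+[\cB_nu_n]_{s-1}\to0.
\]
These quantities are invariant under translations in $(x,t)$ and under the scaling $u\mapsto\rho^{-s}u(\rho z,\rho^2t)$. Passing to a subsequence, we may thus assume that
\begin{equation}\label{nontriv}
|Du_n(P_n)-Du_n(P_n')|\ge c>0,\qquad P_n=(0,y_n,0),\qquad d(P_n,P_n')=1,
\end{equation}
for a fixed derivative $D$. Here either $|D|=m$, or $|D|=m-1$ and the two points differ only in time.

Let $p_n$ be the Taylor polynomial of $u_n$ at $P_n$ of degree $m$, and let $v_n=u_n-p_n$. Then \eqref{nontriv} holds for $v_n$ too, and $\|v_n\|_{s;Q_R(P_n)\cap\HH}\le C_R$ by \eqref{taylor}. Note that $\cL_np_n$ and $\cB_np_n$ are polynomials of degree at most $m-2$ and $m-1$ respectively.

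\smallskip
\emph{Case 1: $y_n$ is bounded.} Along a subsequence, $v_n\to v$ in $C^{s'}_p$ on bounded subsets of $\HH$, and $[v]_s\le1$. By the integral formula for $T$, we also have $\cL_nv_n\to\cL v$ in $C^{s'-2}_p$ and $\cB_nv_n\to\cB v$ in $C^{s'-1}_p$ on bounded sets. Hence $[\cL v]_{s-2}=[\cB v]_{s-1}=0$, so $\cL v$ and $\cB v$ are polynomials. Since
\[
y\big(\partial_tv-\dv(A\nabla v)\big)-a\,A\nabla v\cdot e=y\,\cL v-a\,\cB v,
\]
Theorem \ref{liouville} gives $[v]_s=0$. This contradicts \eqref{nontriv}.

\smallskip
\emph{Case 2: $y_n\to\infty$ along a subsequence.} Now a subsequence of $v_n(P_n+\cdot)$ converges locally in $C^{s'}_p$ to a function $v$ with $[v]_{s;\R^{N+2}}\le1$. By Lemma \ref{l:T}(iii),
\[
[T(A_n\nabla u_n\cdot e)]_{s-2;Q_R(P_n)}\to0\qquad\text{for every }R.
\]
Hence $\partial_tv-\dv(A\nabla v)$ is a polynomial. The function $v$ has polynomial growth, so its Fourier transform is supported at the origin and $v$ is a polynomial. Its seminorm then vanishes, again contradicting \eqref{nontriv}.
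\end{proof}

\begin{proposition}\label{p:var}
Let $a\in K$ and let $A\in C^{s-1}_p(\HH)$ satisfy \eqref{ell}. There is $C$, depending only on $N,s,\lambda,\Lambda,K$ and an upper bound for $\|A\|_{s-1}$, such that
\[
\|u\|_s\le C\big(\|\cL u\|_{s-2}+\|\cB u\|_{s-1}+\|u\|_\infty\big)\qquad\text{for all }u\in C^s_p(\HH).
\]
\end{proposition}

\begin{proof}
Let $S=\|\cL u\|_{s-2}+\|\cB u\|_{s-1}+\|u\|_{s'}$ and $\rho\in(0,1)$. Given $P\in\Sigma$, take a standard cut-off function $\eta\in C_c^\infty(Q_{2\rho}(P))$ equal to $1$ on $Q_\rho(P)$. Let $\cL_0,\cB_0$ be the operators with matrix $A_0=A(P)$. We have
\[
A_0\nabla(\eta u)=\eta A\nabla u+X,\qquad X:=\eta(A_0-A)\nabla u+uA_0\nabla\eta.
\]
Since $|\eta(A_0-A)|\le C\rho$, inequality \eqref{prod} gives $\|X\|_{s-1}\le C\rho[u]_s+C_\rho\|u\|_{s'}$. From $T(\eta g)=\eta Tg+(T\eta)\,g|_\Sigma$ we obtain
\begin{align*}
\cL_0(\eta u)&=\eta\,\cL u+u\,\partial_t\eta-A\nabla u\cdot\nabla\eta-a(T\eta)\,\cB u-\cD_aX,\\
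\cB_0(\eta u)&=\eta\,\cB u+(X\cdot e)|_\Sigma.
\end{align*}
Proposition \ref{p:const} now yields $[u]_{s;Q_\rho(P)\cap\HH}\le C\rho[u]_s+C_\rho S$.

Next, let $P$ have height at least $\rho/2$. We apply the interior Schauder estimates \cite[Chapter IV]{LSU} in $Q_{\rho/4}(P)$ to
\[
\partial_tu-\dv(A\nabla u)=\cL u+a\,T(A\nabla u\cdot e).
\]
By Lemma \ref{l:T}(ii) with $\mu=s-2$, the last term has $C^{s-2}_p$ norm at most $C_\rho\|u\|_{s-1}$ there. Hence $[u]_{s;Q_{\rho/8}(P)}\le C_\rho S$.

Any two points at distance less than $\rho/8$ lie in a cylinder of one of these two types. The remaining difference quotients are bounded by $C_\rho\|u\|_{s'}$. Thus $[u]_s\le C\rho[u]_s+C_\rho S$, with $C$ independent of $\rho$. We fix $\rho$ small, and then absorb $\|u\|_{s'}$ by \eqref{interp}.
\end{proof}

\subsection{Solvability}
\begin{proposition}\label{p:iso}
Let $A\in C^{s-1}_p(\HH)$ satisfy \eqref{ell}. There is $\omega_0>0$, depending only on $N,s,\lambda,\Lambda,K$ and $\|A\|_{s-1}$, such that
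\[
\cP:=(\cL+\omega,\cB):C^s_p(\HH)\to C^{s-2}_p(\HH)\times C^{s-1}_p(\Sigma)
\]
is an isomorphism for all $\omega\ge\omega_0$ and $a\in K$. Moreover, if $\cP u$ vanishes for $t\le\tau$, then so does $u$.
\end{proposition}

\begin{proof}
Since $\cO_s$ is open and connected, we may enlarge $K$ so that it is path connected and contains $0$. Introduce a new tangential variable $x_0$, and apply Proposition \ref{p:var} to $U=e^{i\sqrt\omega\,x_0}u$ with the matrix $\operatorname{diag}(1,A)$. The corresponding operators map $U$ to $e^{i\sqrt\omega\,x_0}\cP u$. Since $\partial_{x_0}^2U=-\omega U$, we get
\[
\|u\|_s+\omega\|u\|_\infty\le2\|U\|_s\le C_\omega\|\cP u\|+C\|u\|_\infty,
\]
with $C$ independent of $\omega$. So $\|u\|_s\le C_\omega\|\cP u\|$ for $\omega\ge\omega_0:=C$. The constants can be chosen uniformly for $a\in K$ and for all the matrices $\theta A+(1-\theta)I$, $\theta\in[0,1]$.

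For $A=I$ and $a=0$, $\cP$ is the classical Neumann problem for $\partial_t-\Delta+\omega$. It is onto, with inverse given by the Neumann heat kernel of the half space multiplied by $e^{-\omega t}$; see \cite[Chapter IV]{LSU}. This inverse preserves vanishing for $t\le\tau$. The method of continuity along a path from $(I,0)$ to $(A,a)$ proves the first assertion.

All the operators on the path preserve vanishing for $t\le\tau$. The same argument therefore shows that $\cP$ is an isomorphism between the corresponding closed subspaces. Together with injectivity, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Let $s=k+2+\alpha$, let $K\subset\cO_s$ be a closed disc and let $\omega\ge\omega_0$. For $a\in K$ set
\[
u_a=e^{\omega t}\,\cP^{-1}\Big(e^{-\omega t}\big(f+\cD_aF,\ -(F\cdot e)|_\Sigma\big)\Big).
\]
This is well defined because the data vanish for $t\le0$. The function $u_a$ solves \eqref{system} and vanishes for $t\le0$. It is holomorphic in the interior of $K$, since $\cP$ and $\cD_a$ are affine in $a$.

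Let $u$ be the difference of two solutions. Take a smooth $\chi(t)$ equal to $1$ for $t\le\tau$ and to $0$ for $t\ge\tau+1$. Then $\chi e^{-\omega t}u\in C^s_p(\HH)$, and its image under $\cP$ vanishes for $t\le\tau$. So $u=0$ for $t\le\tau$, for every $\tau$. This proves uniqueness, and shows that $u_a$ does not depend on $K$ or $\omega$. The last assertion was noted after Definition \ref{def}.
\end{proof}

\section{\texorpdfstring{$C^{k+2,\alpha}_p$}{Higher order} regularity}

We now prove Theorem \ref{main}. The solutions in Definition \ref{def} are too rough for the a priori estimates to apply, so we first prove uniqueness below the threshold $1-a$.

\subsection{A uniqueness lemma}
We call a function \emph{periodic} if it has period $4$ in each of $x_1,\dots,x_N,t$, and we let $\TT=(\R/4\mathbb Z)^{N+1}$. The proof below takes the finite part of a Green identity, as is customary in geometric scattering theory; compare \cite{GZ}.

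\begin{lemma}\label{l:uniq}
Let $\sigma=-a\ge1$, and let $\beta>1+\sigma$ and $\gamma>\sigma$ be non-integers, with $a\in\cO_\beta$. Let $A\in C^{\beta-1}_p(\HH)$ be periodic and satisfy \eqref{ell}, and let $\omega\ge\omega_0$, where $\omega_0$ is given by Proposition \ref{p:iso} at order $\beta$. Let $v\in C^\gamma_p(\HH)$ be a real periodic classical solution of
\[
\partial_tv+\omega v=y^{-a}\dv(y^aA\nabla v)\qquad\text{in }\HH.
\]
If $A\nabla v\cdot e$ satisfies \eqref{bc} uniformly on $\Sigma$, with bounded coefficients, then $v=0$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\TT\times[0,\infty))$ be real. Proposition \ref{p:iso}, applied after reversing time, gives $\phi\in C^\beta_p(\HH)$ such that
\[
-\partial_t\phi+\omega\phi-y^{-a}\dv(y^aA\nabla\phi)=g\quad\text{in }\HH,\qquad A\nabla\phi\cdot e=0\quad\text{on }\Sigma.
\]
By uniqueness, $\phi$ is real and periodic. Since $A$ is symmetric,
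\[
\dv\big(y^a(\phi A\nabla v-vA\nabla\phi)\big)=y^a\big(\partial_t(v\phi)+vg\big).
\]
Set $W(y)=\int_\TT(\phi A\nabla v-vA\nabla\phi)\cdot e\,dx\,dt$. Then $(y^aW)'=y^a\int_\TT vg$. As $W$ is bounded and $a<0$, we obtain
\begin{equation}\label{green}
W(y)=-y^\sigma\int_y^\infty\theta^{-\sigma}\int_\TT(vg)(x,\theta,t)\,dx\,dt\,d\theta.
\end{equation}
Each of the four functions $\phi$, $A\nabla\phi\cdot e$, $v$, $A\nabla v\cdot e$ equals a polynomial in $y$ with bounded coefficients, plus a remainder which is uniformly $o(y^\sigma)$. For the first three this is Taylor's formula, since $\beta-1>\sigma$ and $\gamma>\sigma$. For the last one it is the hypothesis. Hence there is a polynomial $p$ of degree at most $\sigma$ with
\begin{equation}\label{expW}
W(y)=p(y)+o(y^\sigma)\qquad\text{as }y\to0^+.
\end{equation}

\emph{Case 1: $\sigma\notin\N$.} Take $g$ supported in $\{y>0\}$. By \eqref{green}, $W(y)=-cy^\sigma$ for small $y$, where $c=\int y^avg$. Then \eqref{expW} forces $p=0$ and $c=0$. Since $g$ is arbitrary, $v=0$.

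\smallskip
\emph{Case 2: $\sigma\in\N$.} Take $g=y^{\sigma-1}\chi(y)g_0(x,t)$, with $g_0\in C^\infty(\TT)$ and $\chi$ a cut-off function equal to $1$ near $0$. Since $v$ is Lipschitz in $y$, \eqref{green} gives
\[
W(y)=cy^\sigma\log y+O(y^\sigma),\qquad c=\int_\TT v(x,0,t)\,g_0(x,t)\,dx\,dt.
\]
By \eqref{expW}, $c=0$. Hence $v=0$ on $\Sigma$.

Let $\eps>0$. If $v-\eps y$ is positive somewhere, it attains its maximum at a point with $y>0$. At that point $\partial_tv=0$, $\nabla v=\eps e$ and $D^2v\le0$. Since $a<0$, the equation gives there
\[
\omega v\le C\|\nabla A\|_\infty\,\eps+\frac ay\,\eps\,Ae\cdot e\le C\|\nabla A\|_\infty\,\eps.
\]
Thus $v\le\eps y+C\eps$ in $\HH$, and letting $\eps\to0$ gives $v\le0$. The same argument applies to $-v$.
\end{proof}

\subsection{Proof of the main theorem}
We first record how solutions are localized. Let $\eta,\zeta\in C_c^\infty(Q_1)$, with $0\le\zeta\le1$ and $\zeta=1$ on the support of $\eta$. Then $\eta u$ solves \eqref{eq} in $\HH$ with the data
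\begin{equation}\label{local}
\begin{gathered}
\tilde A=\zeta A+(1-\zeta)\lambda I,\qquad\tilde F=\eta F-uA\nabla\eta,\\
\tilde f=\eta f+u\,\partial_t\eta-(A\nabla u+F)\cdot\nabla\eta.
\end{gathered}
\end{equation}
Since $\tilde A\nabla(\eta u)+\tilde F=\eta(A\nabla u+F)$, its flux is $\eta\psi$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=k+2+\alpha$. If $a>-1$, Theorem \ref{known} gives $u\in C^s_\loc$ and $\psi=0$ on $\partial^0Q_1^+$, and only Step 3 is needed. In Steps 1 and 2 we assume that $\sigma:=-a\in[1,s-1)$. There we take $\eta$ independent of $y$ near $\Sigma$, so that $\eta\psi$ satisfies \eqref{bc} uniformly on $\Sigma$, with bounded coefficients. Such an $\eta$ can be chosen equal to $1$ on any given $Q_R$ with $R<1$.

\smallskip
\emph{Step 1. We have $u\in C^{1+\mu}_\loc$ for every $\mu<\sigma$.} Since $\sigma\ge1$, condition \eqref{bc} shows that $w:=\psi/y$ is bounded in $Q_R^+$ for every $R<1$. In $Q_1^+$ we have
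\begin{equation}\label{unweighted}
\partial_tu-\dv(A\nabla u+F)=f+aw.
\end{equation}
Test \eqref{unweighted} with $\phi\,\chi(y/\eps)$, where $\phi\in C_c^\infty(Q_1)$ and $\chi$ is smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The term containing $\chi'$ is $O(\eps)$, because $\psi=O(y)$. Hence $u$ is a weak solution of the conormal problem with exponent $0$ and forcing term $f+aw$ in every $Q_R^+$. Theorem \ref{known}(i) gives $u\in C^{1+\mu}_\loc$ for all $\mu<1$, and $\psi=0$ on $\partial^0Q_1^+$.

Let $\mu^*\in[1,\sigma]$ be the supremum of the exponents $\mu<\sigma$ for which $u\in C^{1+\mu}_\loc$, and suppose that $\mu^*<\sigma$. For $\mu<\mu^*$, Lemma \ref{l:div} applies to $\eta\psi\in C^\mu_p(\HH)$. It gives $w\in C^\nu_\loc$ for all $\nu<G(\mu)$. The function $G$ is continuous and increasing, and $G(\sigma)=\sigma-1<s-2$. So $f+aw\in C^\nu_\loc$, and Theorem \ref{known}(ii) applied to \eqref{unweighted} gives $u\in C^{2+\nu}_\loc$. It follows that $\mu^*\ge1+G(\mu^*)$. This is impossible, because
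\[
1+G(\mu)-\mu=\frac{1-\mu/\sigma}{1+\kappa}>0\qquad\text{for }\mu<\sigma.
\]

\emph{Step 2. We have $u\in C^s_\loc$.} Suppose that $u\in C^\gamma_\loc$ for some $\gamma\in(\sigma,s)$; by Step 1, such a $\gamma$ exists. Let $\beta=\min\{\gamma+1,s\}$. Then $\beta>1+\sigma$, so $a\in\cO_\beta$. The data in \eqref{local} satisfy $\tilde A,\tilde F\in C^{\beta-1}_p$ and $\tilde f\in C^{\beta-2}_p$.

Extend $U=\eta u$ and these data periodically from the cell $|x_i|,|t|<2$. By Proposition \ref{p:iso} for the matrix $\tilde A$, if $\omega$ is large there is $V\in C^\beta_p(\HH)$ such that
\[
\cP V=\big(\tilde f+\omega U+\cD_a\tilde F,\ -(\tilde F\cdot e)|_\Sigma\big).
\]
By uniqueness, $V$ is real and periodic. Its flux $(\tilde A\nabla V+\tilde F)\cdot e$ belongs to $C^{\beta-1}_p(\HH)$ and vanishes on $\Sigma$, so it satisfies \eqref{bc} uniformly. Therefore $v=U-V$ satisfies the hypotheses of Lemma \ref{l:uniq}, and $U=V$. Thus $u\in C^\beta_\loc$. After finitely many repetitions we reach $\beta=s$.

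\smallskip
\emph{Step 3. The estimate.} Now $a\in K$ is arbitrary, and all constants are uniform on $K$. Let $g\in C^s_p(\HH)$ have bounded support. Comparing $g(P)$ with its mean over $Q_\delta(P+2\delta e)$ gives
\[
\|g\|_\infty\le C\delta\|g\|_s+C\delta^{-(N+3+a^+)/2}\|g\|_{L^2(\HH,y^{a^+})}\qquad\text{for }\delta\in(0,1).
\]
Combining this with \eqref{interp}, we find $M=M(N,s,K)$ such that
\begin{equation}\label{interp2}
\|g\|_{s-1}\le\eps\|g\|_s+C\eps^{-M}\|g\|_{L^2(\HH,y^{a^+})}\qquad\text{for }\eps\in(0,1).
\end{equation}

Let $R=(1+r)/2$ and $r_n=R-2^{-n}(R-r)$. Take standard cut-off functions $\eta_n\in C_c^\infty(Q_{r_{n+1}})$ equal to $1$ on $Q_{r_n}$, and a single $\zeta$ equal to $1$ on $Q_R$. Set $E_n=\|\eta_nu\|_s$, and let $S$ be the sum of the three norms on the right of \eqref{est}. By \eqref{local}, \eqref{system} and Proposition \ref{p:var}, there is $b=b(s)>1$ such that
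\[
E_n\le Cb^n\big(\|\eta_{n+1}u\|_{s-1}+S\big),\qquad E_n\le Cb^n\|u\|_{s;Q_R^+}.
\]
Let $\vartheta=\frac12b^{-M-1}$. By \eqref{interp2} with $\eps=\vartheta/(Cb^n)$,
\[
E_n\le\vartheta E_{n+1}+C'b^{(M+1)n}S.
\]
Multiply by $\vartheta^n$ and sum over $n$. Since $\vartheta^nE_n\to0$, we obtain $E_0\le2C'S$, which implies \eqref{est}.
\end{proof}

\section{Optimality of the range}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $s=k+2+\alpha$ and $L_a=\partial_t-\Delta-\frac ay\partial_y$.

(i) Let $\mathcal S$ be the set of nonzero real $u\in C^\infty(\overline\HH)$ which are supported in $Q_{r/2}$ and satisfy $\partial_yu=0$ on $\Sigma$. For every real $a$, each $u\in\mathcal S$ is a solution with the smooth forcing term $f=L_au$. Define
\[
c(a)=\inf_{u\in\mathcal S}\frac{\|L_au\|_{s-2}+\|u\|_\infty}{\|u\|_s}.
\]
If \eqref{est} holds with constant $C$, then $C\,c(a)\ge c_0(N,s,r)>0$. By Lemma \ref{l:T}(i), $c$ is Lipschitz continuous on $\R$. It is therefore enough to show that $c(a)=0$ when $a<1-s$ and when $a\in\{-2,-4,\dots\}$.

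In both cases $a<-1$, so
\[
\phi(y)=\int_\R(1+\xi^2)^{a/2-1}\cos(y\xi)\,d\xi
\]
is an even $C^2$ function. It satisfies $\phi(0)>0$ and
\[
y(\phi''-\phi)+a\phi'=-\int_\R\partial_\xi\big((1+\xi^2)^{a/2}\sin(y\xi)\big)\,d\xi=0.
\]
If $a<1-s$, then $(1+\xi^2)^{a/2-1}(1+|\xi|)^s$ is integrable. Truncating the integral then shows that $\phi$ is a limit in $C^{k+2,\alpha}(\R)$ of smooth even functions. If $a=-2j$, the residue theorem shows that $\phi$ equals $e^{-y}$ times a polynomial on $[0,\infty)$.

Let $h_R=\cos(Rx_1)\phi(Ry)$, so that $L_ah_R=0$. Take $\eta\in C_c^\infty(Q_{r/2})$ even in $y$ and equal to $1$ near the origin. In both cases $u_R=\eta h_R$ lies in the closure of $\mathcal S$ in $C^s_p(\HH)$. Since
\[
L_au_R=h_RL_a\eta-2\nabla\eta\cdot\nabla h_R,
\]
we have $\|L_au_R\|_{s-2}+\|u_R\|_\infty\le CR^{s-1}$ for large $R$. Restricting $u_R$ to $\Sigma$ shows that $\|u_R\|_s\ge R^s/C$. Hence $c(a)=0$.

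\smallskip
(ii) Here $s>2j+1$. Suppose that $u\in C^s_p(Q_r^+)$ solves $L_au=f$, and let $c_i(x,t)$ and $f_i(x,t)$ be the Taylor coefficients of $u$ and $f$ in $y$ at $y=0$. Expanding the equation gives $ac_1=0$ and
\begin{equation}\label{recursion}
(i+2)(i+1+a)\,c_{i+2}=(\partial_t-\Delta_x)c_i-f_i,\qquad0\le i\le k.
\end{equation}
For $a=-2j$ and $f=y^{2j-1}$ we get $c_1=c_3=\dots=c_{2j-1}=0$. Then \eqref{recursion} with $i=2j-1\le k$ reads $0=-1$.
\end{proof}

\begin{remark}
Let $a=-1$, $A=I$ and $F=0$. By Theorem \ref{main} and \eqref{recursion} with $i=0$, every solution satisfies $\partial_tu-\Delta_xu=f$ on $\Sigma$. This is the parabolic version of the limiting boundary condition found in \cite{DSS}.
\end{remark}

\section{Data in Besov spaces}\label{s:besov}

For $s>0$ and $q\in[1,\infty]$, the parabolic Besov space on $\HH$ or $\Sigma$ is the real interpolation space
\[
B^s_{\infty,q}=(C^{s_0}_p,C^{s_1}_p)_{\theta,q},\qquad s=(1-\theta)s_0+\theta s_1,\qquad0<s_0<s<s_1.
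\]
We use the following standard facts; see \cite{Ama}. The space does not depend on the choice of the non-integers $s_0,s_1$, and it is a Banach algebra. If $s$ is an integer, the elements of $B^s_{\infty,1}$ have bounded, uniformly continuous derivatives up to order $s$.

\begin{proof}[Proof of Corollary \ref{besov}]
Choose non-integers $s_0,s_1$ with $\max\{2,1-a,s-1\}<s_0<s<s_1$. By Theorem \ref{main}, $u\in C^{s_0}_\loc$ and its flux vanishes on $\Sigma$. After a translation, we may work near the origin.

Let $\cP_0$ be the operator of Proposition \ref{p:iso} for the constant matrix $A_0=A(0)$. Fix $\omega$ so large that $\cP_0$ is an isomorphism at both orders $s_0$ and $s_1$. The two inverses agree, by injectivity at order $s_0$. By interpolation,
\[
\cP_0:B^s_{\infty,q}(\HH)\to Y:=B^{s-2}_{\infty,q}(\HH)\times B^{s-1}_{\infty,q}(\Sigma)
\]
is an isomorphism. Interpolation also shows that $\nabla$, $\cD_a$, dilations and the trace on $\Sigma$ are bounded between the corresponding Besov spaces.

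Take $\eta,\zeta$ as in \eqref{local}, with $\eta=1$ near the origin. For $\rho\in(0,1)$, the linear map $g\mapsto\zeta\,(g(\rho z,\rho^2t)-g(0))$ has norm at most $C\rho$ on $C^{s_0-1}_p(\HH)$ and on $C^{s_1-1}_p(\HH)$, hence also on $B^{s-1}_{\infty,q}(\HH)$. Let $\cP_\rho$ be the operator with matrix $A_0+\zeta\,(A(\rho z,\rho^2t)-A_0)$. For small $\rho$, a Neumann series shows that $\cP_\rho$ is injective on $C^{s_0}_p(\HH)$ and maps $B^s_{\infty,q}(\HH)$ onto $Y$.

Let $U=\eta\,u(\rho z,\rho^2t)\in C^{s_0}_p(\HH)$. We apply the formulas for $\tilde f$ and $\tilde F$ in \eqref{local} to the rescaled equation. Since $s_0>s-1$, they show that $\cP_\rho U\in Y$. Hence $U\in B^s_{\infty,q}(\HH)$.
\end{proof}

\begin{remark}\label{rem:dmo}
For an integer $s\ge3$, the function $g=\sum_{j\ge1}j^{-3/2}2^{-j(s-1)}\cos(2^jx_1)$ belongs to $B^{s-1}_{\infty,1}$. Consider $\partial_{x_1}^{s-1}g$ on an interval of length $2\pi2^{-n}$. The terms with $j<n$ oscillate by $O(n^{-3/2})$. The others form a lacunary series with zero average, whose $L^1$ mean is comparable to $(\sum_{j\ge n}j^{-3})^{1/2}\approx1/n$. So the mean oscillation of $\partial_{x_1}^{s-1}g$ in the tangential variables is not a Dini function. Thus $A=(2+g)I$ is admissible in Corollary \ref{besov} with $q=1$, but it does not satisfy the hypotheses of \cite[Theorem 1.2]{DJ1} at order $s$.
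\end{remark}

\end{document}
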